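\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\gsl}{SL}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\rder}{\mathbf{R}}
\newcommand{\lot}{\overset{\mathbf{L}}{\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}

\title[Reid's recipe in dimension four]{Reid's recipe and the
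Bridgeland--King--Reid theorem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient numerical condition for the
Bridgeland--King--Reid theorem to hold in dimension four. For any finite
$G \subset \gsl_4(\C)$ we show that the tautological bundles define a
pairing, with non-negative integer values, on the compact divisors of the
$G$-Hilbert scheme. The pairing vanishes if and only if that scheme is a
crepant resolution and its universal family gives a derived equivalence.
No assumption is made on smoothness, on crepancy or on the dimensions of
the fibres.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite subgroup of $\gsl_n(\C)$. For $n = 2$ the McKay
correspondence matches the non-trivial irreducible representations of $G$
with the exceptional curves on the minimal resolution of $\C^2/G$.
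Gonzalez-Sprinberg and Verdier \cite{GSV} explained it by attaching to
each $\rho \in \irr(G)$ a tautological bundle $\sR_\rho$. They showed that
the correspondence can be read from the first Chern classes of these
bundles.

For $n = 3$, Bridgeland, King and Reid \cite{BKR} proved that the
$G$-Hilbert scheme is a crepant resolution, and that its universal family
defines a derived equivalence $\Phi$ with $[\C^3/G]$. The first Chern
classes now satisfy relations, which for abelian $G$ are listed by Reid's
recipe \cite{Reid,Craw}. Logvinenko \cite{Log10}, continuing \cite{CL},
showed for isolated singularities that the recipe determines the supports
and degrees of the objects $\Psi(\sO_0 \otimes \rho)$, where $\Psi$ is the
inverse of $\Phi$. This was extended to all abelian groups in \cite{CCL}.
Craw, Lin and Yamagishi \cite{CLY} have recently proved, for every
$G \subset \gsl_3(\C)$ and every non-trivial $\rho$, that
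$\Psi(\sO_0 \otimes \rho)$ is a shift of a sheaf, whose degree can be read
from its multiplicities along the compact divisors.

In dimension four a more basic question comes first. The $G$-Hilbert scheme
need not be a crepant resolution, $\Phi$ need not be an equivalence, and
one would like to know when they are. Let $W$ be the component containing
the free orbits and let $X$ be the quotient. The theorem of \cite{BKR}
applies if $\dim W \times_X W \leq n + 1$. For $n = 4$ this says that no
divisor is contracted to a point, which already fails for the group
$\frac14(1,1,1,1)$. Derived equivalences are known by other methods for
projective crepant resolutions of abelian \cite{Kaw} and symplectic
\cite{BK} quotients. Those results assume that a crepant resolution is
given, and they do not decide whether $W$ is one.

We show that the question is decided by the divisorial data of Reid's
recipe. The answer is shortest for projective varieties. Write
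$\chi^G(A,B) = \sum_i (-1)^i \dim \Ext^i_G(A,B)$.

\begin{theorem}\label{theorem-global}
Let a finite group $G$ act faithfully on a smooth complex projective
fourfold $M$, with the stabiliser of each point $x$ contained in
$\gsl(T_xM)$. Let $W \subset G$-$\hilb(M)$ be the reduced irreducible
component containing the free orbits. Let $C$ be the intersection of three
general members of any very ample linear system on the normalisation of
$W$. Then
$$ \chi^G\bigl(\Phi(\sO_C), \Phi(\sO_C)\bigr) \geq 0. $$
Equality holds if and only if $W \rightarrow M/G$ is a crepant resolution
and $\Phi \colon D(W) \rightarrow D^G(M)$ is an equivalence.
\end{theorem}

For $G \subset \gsl(V)$ with $V = \C^4$ we can say more. Let $M_\theta$ be
the moduli space of $\theta$-stable $G$-constellations for a generic
$\theta$; the $G$-Hilbert scheme is one of these spaces. Let
$W \subset M_\theta$ be the reduced component containing the free orbits,
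and let $Y$ be its normalisation. A \emph{compact divisor} is a prime
divisor of $Y$ lying over the origin. The class $c_1(\sR_\rho^\vee)$ is
represented by a unique exceptional $\Q$-divisor $\sum_E d_E(\rho)E$. We
set
$$ a_{\rho\sigma} = \sum_{i=0}^4 (-1)^i
\dim \Hom_G(\sigma, \Lambda^i V^\vee \otimes \rho),
\qquad
(E,E') = \sum_{\rho,\sigma \in \irr(G)}
a_{\rho\sigma}\, d_E(\rho)\, d_{E'}(\sigma). $$
The matrix $(a_{\rho\sigma})$ is the four-dimensional counterpart of the
affine Cartan matrix in McKay's correspondence. It is symmetric and in
general indefinite, so the definition puts no constraint on the sign of
the rational number $(E,E')$.

\begin{theorem}\label{theorem-local}
Let $G \subset \gsl_4(\C)$ be any finite subgroup and let $\theta$ be
generic.
\begin{enumerate}
\item \label{item-positive} For any compact divisors $E$ and $E'$, equal or
not, $(E,E')$ is a non-negative integer. It is zero if and only if
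$\Ext^*_G(F,F') = 0$ for the pair of $G$-constellations given by a general
point of $E \times E'$.
\item \label{item-open} Let $S$ be a set of compact divisors with
$(E,E') = 0$ for all $E,E' \in S$. Let $U \subset W$ be the complement of
the images of the remaining compact divisors. Then $U$ is smooth, open in
$M_\theta$ and crepant over $V/G$.
\item \label{item-criterion} The following are equivalent:
\begin{enumerate}
\item[(a)] $W \rightarrow V/G$ is a crepant resolution and
$\Phi \colon D(W) \rightarrow D^G(V)$ is an equivalence;
\item[(b)] $(E,E') = 0$ for all compact divisors $E$ and $E'$;
\item[(c)] the vector $d = \sum_E d_E$ satisfies
$\sum_{\rho,\sigma} a_{\rho\sigma}\, d(\rho)\, d(\sigma) = 0$;
\item[(d)] for all proper curves $C, C' \subset Y$ we have
$$\sum_{\rho,\sigma} a_{\rho\sigma}
\deg(\sR_\rho|_C) \deg(\sR_\sigma|_{C'}) = 0.$$
\end{enumerate}
\end{enumerate}
\end{theorem}

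Condition (d) says that $\Phi$ preserves the Euler form on the classes of
curves. So in dimension four this small part of the $K$-theoretic McKay
correspondence implies the derived one, together with the normality,
smoothness and crepancy of $W$. For abelian $G$ condition (c) is a finite
sum involving only the rays of the fan of $Y$
(Corollary~\ref{cor-abelian}).

The proof uses the complex $\sQ$ on $W \times W$ which computes $\Ext$
groups between $G$-constellations. It is shown in \cite{BKR}, following
Bridgeland and Maciocia \cite{BM}, that the intersection theorem bounds the
support of $\sQ$ from below. They also show that everything follows once
$\sQ$ is supported on the diagonal. Logvinenko \cite{Log08} made this
orthogonality the basis of a criterion for equivalence.
Propositions~\ref{prps-support} and \ref{prps-smooth} are these known
arguments, in the form we need.

Our new step concerns the case they leave open, where the support has
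exactly the smallest dimension the intersection theorem allows. Away from
the diagonal $\sQ$ is then generically a single sheaf, so no cancellation
occurs in its Euler characteristic. We compute that Euler characteristic by
a Lefschetz formula for pairs of arcs and find that it is $(E,E')$, up to
sign (Proposition~\ref{prps-length}).

These theorems concern the moduli spaces and their universal families. We
do not prove the general conjecture that every crepant resolution of
$\C^4/G$ is derived equivalent to $[\C^4/G]$ by some kernel. Nor do we
claim that $M_\theta$ is connected when the conditions above hold.

\section{Preliminaries}

We work over $\C$. We write $D(-)$ and $D^G(-)$ for the bounded derived
categories of coherent sheaves and of coherent $G$-sheaves.

\subsection{Moduli of $G$-constellations}

We treat two settings together.

In the \emph{linear setting}, $M = V = \C^4$ and $R = \C[V]$. A
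$G$-constellation is a coherent $G$-sheaf whose space of sections is the
regular representation. For generic $\theta$ the $\theta$-stable ones have
a fine moduli space $M_\theta$, projective over $V/G$ \cite[\S2]{CI}.

In the \emph{projective setting}, $M$ is as in
Theorem~\ref{theorem-global} and the moduli space is $G$-$\hilb(M)$.

In both settings let $X = M/G$, and let $X^\circ \subset X$ be the locus of
free orbits. Stabilisers contain no reflections, so $X \setminus X^\circ$
has codimension at least two. The variety $X$ is Gorenstein, and $\omega_M$
is the pullback of $\omega_X$ as a $G$-sheaf. The morphism
$\tau \colon W \rightarrow X$ is projective and is an isomorphism over
$X^\circ$. Let $\nu \colon Y \rightarrow W$ be the normalisation.

We call a prime divisor of $W$ or of $Y$ \emph{compact} if it is contracted
to a point of $X$. In the linear setting that point is the origin. Indeed,
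the connected group of scalars acts on $W$ and preserves each of the
finitely many exceptional divisors.

Let $\sM$ be the universal family on $W \times M$, and let $F_y$ be its
fibre at $y \in W$. By stability, or because the $F_y$ are $G$-clusters,
\begin{equation}\label{eqn-hom}
\Hom_G(F_y,F_y) = \C, \qquad \Hom_G(F_y,F_{y'}) = 0 \text{ for } y \neq y'.
\end{equation}
The dual family is the sheaf
$\sM^\vee = \rder\mathcal{H}om(\sM, \pi_M^*\omega_M)[4]$. Its pushdown to
$W$ is the dual of the vector bundle $\pi_{W*}\sM$, and we identify both
families with their pushdowns when convenient. Put
$$ \Phi(A) = \rder\pi_{M*}\bigl(\sM \lot \pi_W^*A\bigr), \qquad
\Psi(B) = \bigl[\rder\pi_{W*}\bigl(\sM^\vee \lot \pi_M^*B\bigr)\bigr]^G. $$
Then $\Psi$ is left adjoint to $\Phi$. We use the same symbols after
pulling the family back to $Y$.

\subsection{Reid's recipe and multiplicities}\label{section-recipe}

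In this subsection we are in the linear setting. On $Y$ write
$\sM = \bigoplus_\rho \sR_\rho \otimes \rho$, so that
$\Psi(R \otimes \rho) = \sR_\rho^\vee$. The Picard group of $X^\circ$ is
finite and its invertible functions are constant. Hence each divisor on $Y$
is $\Q$-linearly equivalent to exactly one exceptional $\Q$-divisor. This
defines the $\Q$-Cartier divisors
$$ D_\rho = \sum_E d_E(\rho) E \ \sim_\Q\ c_1(\sR_\rho^\vee), $$
where $E$ runs over all exceptional prime divisors of $Y$.

The complex $\Psi(\sO_0 \otimes \rho)$ is supported over the origin. Its
multiplicity along $E$ is
$$ m_E(\rho) = \sum_i (-1)^i \length_{\sO_{Y,E}}
H^i\bigl(\Psi(\sO_0 \otimes \rho)\bigr)_E. $$
In the three-dimensional situation of \cite{Log10}, a non-trivial $\rho$
has $m_E(\rho) > 0$ when it marks $E$ in Reid's recipe. It has
$m_E(\rho) < 0$ when it marks two or more curves in $E$. We take these
multiplicities as the divisorial part of the recipe for an arbitrary group.

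The divisor $\sum_E m_E(\rho)E$ represents the determinant of
$\Psi(\sO_0 \otimes \rho)$. The Koszul resolution of $\sO_0 \otimes \rho$
has terms $R \otimes \Lambda^iV^\vee \otimes \rho$, so this determinant is
also represented by $\sum_\sigma a_{\rho\sigma}D_\sigma$. Both divisors are
exceptional, and therefore
\begin{equation}\label{eqn-m-d}
m_E(\rho) = \sum_\sigma a_{\rho\sigma}\, d_E(\sigma).
\end{equation}
In particular, a non-compact $E$ pairs to zero with every exceptional
divisor.

Define class functions on $G$ by
$$ \mu_E = \sum_\rho m_E(\rho) \tr\rho, \qquad
\delta_E = \sum_\rho d_E(\rho) \tr\rho. $$
The virtual representation $\sum_i (-1)^i\Lambda^iV^\vee$ has character
$\det(1-g^{-1})$. Since $\det g = 1$ and $\dim V$ is even, this equals
$\det(1-g)$ and is real. Thus $(a_{\rho\sigma})$ is symmetric, and
\eqref{eqn-m-d} reads $\mu_E(g) = \det(1-g)\,\delta_E(g)$. Orthogonality of
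characters now gives
\begin{equation}\label{eqn-character}
(E,E') = \frac{1}{|G|} \sum_{\det(1-g) \neq 0}
\frac{\overline{\mu_E(g)}\, \mu_{E'}(g)}{\det(1-g)}.
\end{equation}

\subsection{The complex $\sQ$}

Let $\sM_1$ and $\sM_2$ be the two pullbacks of $\sM$ to
$W \times W \times M$. Let $\pi$ be the projection to $W \times W$, and set
$$ \sQ = \bigl[\rder\pi_*\bigl(\sM_1^\vee \lot \sM_2\bigr)\bigr]^G. $$
This is the kernel of $\Psi\Phi$. It is perfect and its formation commutes
with base change. This is because $M$ is smooth, and $\sM$ is flat and has
finite support over $W$.

Relative Serre duality gives
$\sQ^\vee = [\rder\pi_*\rder\mathcal{H}om(\sM_2,\sM_1)]^G$. So the derived
fibres of $\sQ$ satisfy
\begin{equation}\label{eqn-fibre}
H_i\bigl(\sQ|_{(y,y')}\bigr) = \Ext^i_G(F_{y'},F_y)^\vee
\simeq \Ext^{4-i}_G(F_y,F_{y'}).
\end{equation}
Let $s$ exchange the two factors of $W \times W$. Over an open subset of
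$X$ on which $\omega_X$ is trivial we have
\begin{equation}\label{eqn-duality}
\sQ^\vee \simeq s^*\sQ[-4].
\end{equation}

By \eqref{eqn-fibre}, $\sQ$ is locally represented by a complex of free
modules in homological degrees $0, \dots, 4$. Off the diagonal $\Delta$
only the degrees $1,2,3$ are needed, by \eqref{eqn-hom}.

In the linear setting let $x_1, \dots, x_4$ be coordinates on $V$. Then
$\sQ$ is the $G$-invariant part of the Koszul complex of the operators
$x_j \otimes 1 - 1 \otimes x_j$ on $\sM^\vee \boxtimes \sM$.

\subsection{Commutative algebra}

Let $A$ be a Noetherian local $\C$-algebra of dimension $r$. Let
$$ P_\bullet = (0 \rightarrow P_k \rightarrow \dots \rightarrow P_0
\rightarrow 0) $$
be a complex of finite free $A$-modules whose total homology is non-zero
and of finite length. We use the following results.
\begin{enumerate}
\item[(A)] The intersection theorem: $k \geq r$ \cite[\S9.4]{BH}.
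\item[(B)] The acyclicity lemma: if $A$ is Cohen--Macaulay and $k = r$,
then $H_i(P_\bullet) = 0$ for $i > 0$ \cite[\S1.4]{BH}.
\item[(C)] If $k = r$ and $H_0(P_\bullet)$ is the residue field, then $A$
is regular and $H_i(P_\bullet) = 0$ for $i > 0$ \cite{BI}.
\end{enumerate}
We also use Serre's vanishing theorem \cite[Chapter V]{Serre}.
\begin{enumerate}
\item[(D)] Let $P$ and $P'$ be finite modules over
$\C[[x_1,\dots,x_r]]$. If $P \otimes P'$ has finite length and
$\dim P + \dim P' < r$, then
$$\sum_i (-1)^i \length \Tor_i(P,P') = 0.$$
\end{enumerate}

\section{Main results}

We first locate the part of $\sQ$ which lies off the diagonal.

\begin{prps}\label{prps-support}
In either setting, the closure of each irreducible component of
$\supp \sQ \setminus \Delta$ is a product of two compact divisors of $W$.

Let $E$ and $E'$ be compact divisors of $Y$, and let $\eta$ be the generic
point of $E \times E'$. Then the pullback of $\sQ$ to
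$\sO_{Y \times Y,\eta}$ has homology only in degree $1$, and this homology
has finite length.
\end{prps}
\begin{proof}
Off $\Delta$ the complex $\sQ$ is locally free of length two. By (A), each
component $Z$ of its support there has codimension at most two, so
$\dim Z \geq 6$.

Sheaves with disjoint supports have no $\Ext$ groups, so
$Z \subset W \times_X W$. Let $B = \tau^{-1}(X \setminus X^\circ)$, a closed
set of dimension at most three. As $Z$ misses $\Delta$, it lies in
$B \times B$. Its closure is therefore a product of two three-dimensional
components of $B$. Such a product lies in $W \times_X W$ only if both
factors are contracted to one and the same point. This proves the first
claim.

The preimage of $\Delta$ in $Y \times Y$ has dimension four, so it does not
contain $\eta$. By the first claim, the homology of $\sQ$ at $\eta$ has
finite length. The local ring at $\eta$ is regular of dimension two, since
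$Y$ is normal. If the complex is not acyclic there, we apply (B) to its
representative in degrees $1,2,3$.
\end{proof}

Denote the length in Proposition~\ref{prps-support} by $\ell(E,E')$. The
proposition shows that $\supp \sQ \setminus \Delta$ is the union of the
sets $(\nu(E) \times \nu(E')) \setminus \Delta$ with $\ell(E,E') > 0$.

Near a general point $(y,y')$ of $E \times E'$, the varieties $Y$, $E$ and
$E'$ are smooth. There $\sQ[-1]$ is a sheaf, filtered by $\ell(E,E')$
copies of $\sO_{E \times E'}$. So if $\gamma$ and $\gamma'$ are formal arcs
through $y$ and $y'$, transversal to $E$ and $E'$, then
\begin{equation}\label{eqn-arcs}
\sum_i (-1)^i \dim H_i\bigl(\mathbf{L}(\gamma \times \gamma')^*\sQ\bigr)
= -\ell(E,E').
\end{equation}

We now compute the left hand side in the linear setting. Let $\hat{R}$ be
the completion of $R$ at the origin. For a finite $G$-equivariant
$\hat{R}$-module $P$ put
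$$ [P](g) = \sum_i (-1)^i \tr\bigl(g \mid \Tor_i^{\hat{R}}(P,\C)\bigr). $$

\begin{lemma}\label{lemma-lefschetz}
Let $P$ and $P'$ be finite $G$-equivariant $\hat{R}$-modules of dimension
one. Suppose that their supports meet only at the origin. Suppose also that
each support meets $V^g$ only at the origin, for every $g \neq 1$. Then
$$ \sum_i (-1)^i \dim \Tor_i^{\hat{R}}(P,P')^G =
\frac{1}{|G|} \sum_{\det(1-g) \neq 0}
\frac{[P](g)\,[P'](g)}{\det(1-g)}. $$
\end{lemma}
\begin{proof}
The left hand side is the average over $G$ of the numbers
$$ L(g) = \sum_i (-1)^i \tr\bigl(g \mid \Tor_i^{\hat{R}}(P,P')\bigr). $$
We have $L(1) = 0$ by (D). For $g \neq 1$ we use the usual localisation
argument of equivariant $K$-theory.

Take the complexified Grothendieck group of finite
$\langle g\rangle$-equivariant $\hat{R}$-modules supported in $\supp P'$.
Let $K$ be its quotient by the relations
$\{N \otimes \kappa\} = \kappa(g)\{N\}$, for all characters $\kappa$ of
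$\langle g\rangle$. We claim that $K$ is spanned by the class $\{\C\}$ of
the residue field.

We argue by induction on the number of branches in the support of a module
$N$. If there are none, $N$ is filtered by twists of $\C$. Otherwise choose
a branch. It does not lie in $V^g$, so there is a linear form $x$ which
does not vanish on it and has $g$-eigenvalue $\zeta \neq 1$. Multiplication
by $x$ gives
$$ (1-\zeta)\{N\} = \{\operatorname{coker} x\} - \{\ker x\}. $$
Both modules on the right are supported on fewer branches. This proves the
claim.

Write $\{P'\} = c\{\C\}$. The alternating traces of $g$ on $\Tor_*(-,\C)$
and on $\Tor_*(P,-)$ are linear functionals on $K$. Applying them we get
$$ [P'](g) = c \det(1-g), \qquad L(g) = c\,[P](g). $$
If $\det(1-g) \neq 0$, this gives the required term. If $\det(1-g) = 0$,
the first identity with $P$ in place of $P'$ shows that $[P](g) = 0$.
Hence $L(g) = 0$.
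\end{proof}

\begin{prps}\label{prps-length}
In the linear setting, $\ell(E,E') = (E,E')$ for all compact divisors $E$
and $E'$ of $Y$.
\end{prps}
\begin{proof}
Choose $y \neq y'$ and $\gamma, \gamma'$ as in \eqref{eqn-arcs}. Let
$N = \gamma^*\sM$ and $N' = \gamma'^*\sM$. These are finite free
$\C[[t]]$-modules with compatible actions of $R$ and $G$. Let
$N^\vee = \gamma^*\sM^\vee$ be the $\C[[t]]$-dual of $N$.

We check that Lemma~\ref{lemma-lefschetz} applies to $N^\vee$ and $N'$. The
closed point of each arc maps to the origin of $X$, and its generic point
maps into $X^\circ$. So the coordinates $x_j$ act nilpotently modulo $t$,
and the action of $R$ extends to $\hat{R}$. Some invariant polynomial acts
as a non-zero element of $t\C[[t]]$. Hence the modules are finite over
$\hat{R}$ and of dimension one. Away from the origin their supports lie
over $X^\circ$.

The two arcs define different branches in $X$. Indeed, the normalisation of
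a branch meeting $X^\circ$ has only one lift to $Y$, whereas $y \neq y'$.
So the two supports meet only at the origin.

The pullback of $\sQ$ along $\gamma \times \gamma'$ is the invariant part
of the Koszul complex of the operators $x_j \otimes 1 - 1 \otimes x_j$ on
the completed tensor product of $N^\vee$ and $N'$. By reduction to the
diagonal, its homology is $\Tor_*^{\hat{R}}(N^\vee,N')^G$. Thus
\eqref{eqn-arcs} and Lemma~\ref{lemma-lefschetz} give
\begin{equation}\label{eqn-length}
-\ell(E,E') = \frac{1}{|G|} \sum_{\det(1-g) \neq 0}
\frac{[N^\vee](g)\,[N'](g)}{\det(1-g)}.
\end{equation}

It remains to identify the two characters. The pullback of
$\Psi(\sO_0 \otimes \rho)$ along $\gamma$ has homology
$[\Tor_*^{\hat{R}}(N^\vee,\C) \otimes \rho]^G$. Its Euler characteristic is
$m_E(\rho)$, because $\gamma$ is transversal to $E$ at a general point.
Hence $[N^\vee] = \overline{\mu_E}$.

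The representation $\Lambda^4V$ is trivial. So the Koszul complex of
$x_1, \dots, x_4$ on $N$ is the $\C[[t]]$-dual of the one on $N^\vee$,
shifted by four. The derived dual of a $\C[[t]]$-module of finite length is
its vector space dual, shifted by one. It follows that
$[N] = -\overline{[N^\vee]} = -\mu_E$, and likewise $[N'] = -\mu_{E'}$.

Substituting in \eqref{eqn-length} and comparing with
\eqref{eqn-character} proves the proposition.
\end{proof}

The next statement is the concluding argument of \cite[\S6]{BKR}, carried
out on an open subset of $W$.

\begin{prps}\label{prps-smooth}
In either setting, let $U \subset W$ be an open subset containing
$\tau^{-1}(X^\circ)$. Suppose that $\sQ|_{U \times U}$ is supported on the
diagonal. Then $U$ is smooth, open in the moduli space and crepant over
$X$. If $U = W$, then $\Phi$ is an equivalence.
\end{prps}
\begin{proof}
Fix $y \in U$, and let $\sQ_y$ be the derived restriction of $\sQ$ to
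$\{y\} \times U$. It is supported at $y$. By \eqref{eqn-hom} and
\eqref{eqn-fibre}, $H_0(\sQ_y)$ is cyclic. So it is $\sO_Z$ for a finite
subscheme $Z$ supported at $y$.

By the formula for $\sQ^\vee$, the map $\sQ_y \rightarrow \sO_Z$
corresponds to a map of families $\sM|_Z \rightarrow F_y \otimes \sO_Z$
which is non-zero at the closed point. By \eqref{eqn-hom} and Nakayama's
lemma, this is an isomorphism. The embedding of $Z$ in the moduli space is
therefore constant, so $Z$ is the reduced point $y$.

By (C), $U$ is smooth at $y$ and $\sQ_y \simeq \sO_y$. Now
\eqref{eqn-fibre} gives $\dim \Ext^1_G(F_y,F_y) = 4$. The tangent space to
the moduli space at $y$ embeds in this group. Hence the moduli space is
smooth at $y$ and coincides with $U$ near $y$.

Since every $\sQ_y$ is a sheaf, $\sQ|_{U \times U}$ is a sheaf flat over
the first factor. The identity of $\sM$ defines a map
$\sQ \rightarrow \sO_\Delta$. It is an isomorphism on each fibre
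$\{y\} \times U$, hence on $U \times U$.

Let $X' \subset X$ be an open subset on which $\omega_X$ is trivial. We
have $\sO_\Delta^\vee \simeq \Delta_*\omega_U^{-1}[-4]$, so
\eqref{eqn-duality} shows that $\omega_U$ is trivial over $X'$. A generator
of it restricts to a generator of $\omega_X$ on $X' \cap X^\circ$. That
extends to a generator on $X'$, as the complement has codimension at least
two. Thus $U$ is crepant over $X$.

Suppose now that $U = W$. Then $\Psi\Phi \simeq \mathrm{id}$, so $\Phi$ is
fully faithful. By Grothendieck duality, the right adjoint of $\Phi$ is
$\Psi(- \otimes \omega_M^{-1}) \otimes \omega_W$. Both canonical bundles
are pulled back from $\omega_X$, so this functor is isomorphic to $\Psi$.
The left and right orthogonals of the image of $\Phi$ therefore agree, and
the image is a direct factor of $D^G(M)$. As $G$ acts faithfully, $D^G(M)$
is indecomposable \cite[Lemma 4.2]{BKR}. So $\Phi$ is an equivalence.
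\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{theorem-local}]
Proof of (\ref{item-positive}): By Proposition~\ref{prps-length}, $(E,E')$
is the length of a module. It is zero exactly when $\sQ$ is acyclic at the
generic point of $E \times E'$. By \eqref{eqn-fibre}, this is the stated
vanishing of $\Ext$ groups.

Proof of (\ref{item-open}): Off the diagonal, $\sQ$ is supported on the
products $\nu(E) \times \nu(E')$ with $(E,E') > 0$. In each such product at
least one of $E$ and $E'$ lies outside $S$, so the product misses
$U \times U$. Apply Proposition~\ref{prps-smooth}.

Proof of (\ref{item-criterion}): If (a) holds, then
$\Ext^*_G(F_y,F_{y'}) = \Ext^*(\sO_y,\sO_{y'}) = 0$ for $y \neq y'$. So (b)
follows from (\ref{item-positive}). If (b) holds, then $\sQ$ is supported
on the diagonal, and Proposition~\ref{prps-smooth} gives (a).

Non-compact divisors pair to zero, by \S\ref{section-recipe}. So the sum in
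(c) is $\sum (E,E')$, taken over ordered pairs of compact divisors. Its
terms are non-negative, which shows that (b) and (c) are equivalent.

Finally, let $\mathfrak{D}$ be the $\Q$-span of the divisors $D_\rho$, and
consider the tensor
$$ \sum_{\rho,\sigma} a_{\rho\sigma}\, D_\rho \otimes D_\sigma
= \sum_{E,E'} (E,E')\, E \otimes E'
\ \in\ \mathfrak{D} \otimes \mathfrak{D}. $$
Condition (b) says that it is zero. Condition (d) says that its image in
$N^1(Y/X)_\Q^{\otimes 2}$ is zero. By the negativity lemma
\cite[Lemma 3.39]{KM}, an exceptional $\Q$-Cartier divisor which is
numerically trivial over $X$ is zero. So $\mathfrak{D}$ embeds in
$N^1(Y/X)_\Q$, and (b) and (d) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-global}]
Let $H$ be the very ample divisor on $Y$, and let $C'$ be a second general
curve of the same kind as $C$. By their Koszul resolutions, $\sO_C$ and
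$\sO_{C'}$ have the same class in the $K$-theory of perfect complexes. So
it suffices to compute $\chi^G(\Phi(\sO_{C'}),\Phi(\sO_C))$.

By Bertini's theorem both curves are smooth and lie in the smooth locus of
$Y$. They meet every compact divisor transversally, at points general
enough for \eqref{eqn-arcs} to hold. Their images in $W$ are disjoint. By
Proposition~\ref{prps-support} and \eqref{eqn-arcs}, the derived pullback
$\sQ'$ of $\sQ$ to $C \times C'$ has homology of finite length, and
$$ \chi(\sQ') = -\sum_{E,E'} \ell(E,E')\,(E \cdot H^3)(E' \cdot H^3). $$

Grothendieck duality for the projection $C' \times M \rightarrow M$ gives
$$ \rder\!\Hom_G\bigl(\Phi(\sO_{C'}),\Phi(\sO_C)\bigr) \simeq
\rder\Gamma\bigl(C \times C', (\sQ')^\vee \otimes \omega_{C'}\bigr)[1]. $$
On a smooth surface, the Euler characteristic of a complex of finite length
is unchanged by dualising and by twisting with a line bundle. The shift
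reverses its sign. Therefore
$$ \chi^G\bigl(\Phi(\sO_C),\Phi(\sO_C)\bigr)
= \sum_{E,E'} \ell(E,E')\,(E \cdot H^3)(E' \cdot H^3) \geq 0. $$

Each $E \cdot H^3$ is positive. So equality holds if and only if all
$\ell(E,E')$ vanish, that is, if and only if $\sQ$ is supported on the
diagonal. In that case Proposition~\ref{prps-smooth} shows that $W$ is a
crepant resolution and $\Phi$ is an equivalence. Conversely, if $\Phi$ is
an equivalence, then $\sQ$ is supported on the diagonal by
\eqref{eqn-fibre}.
\end{proof}

We end with the explicit form of the criterion for the $G$-Hilbert scheme
of a diagonal group $G \subset \gsl_4(\C)$. Here $Y$ is toric. Its compact
divisors correspond to the primitive generators $v$ of those rays of its
fan which lie in the interior of the positive orthant. For a monomial $m$
let $\kappa(m)$ be its character, and put
$$ q_v(\chi) = \min \{ v(m) \mid m \in R \text{ a monomial with }
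\kappa(m) = \chi \}. $$
For $I \subset \{1,2,3,4\}$ write $x_I = \prod_{i \in I} x_i$.

\begin{cor}\label{cor-abelian}
Let $q = \sum_v q_v$, the sum being over the interior rays. Then
$$ \sum_{\chi \in G^\vee} \ \sum_{I \subset \{1,2,3,4\}}
(-1)^{|I|}\, q(\chi)\, q\bigl(\chi\kappa(x_I)\bigr) $$
is a non-negative integer. It is zero if and only if the component $W$ of
$G$-$\hilb(\C^4)$ is a crepant resolution and $\Phi$ is an equivalence.
\end{cor}
\begin{proof}
The line bundle $\sR_\chi$ is generated inside $\C(V)$ by the monomials of
character $\chi$. Hence the coefficient of $D_\chi$ along the divisor of
$v$ is $q_v(\chi)$. The displayed number is thus $\sum_{E,E'}(E,E')$, and
Theorem~\ref{theorem-local} applies.
\end{proof}

\begin{exmpl}
Let $G = \frac1r(1,1,1,1)$ with $r = 2$ or $4$. In both cases $Y$ is the
blow-up of the origin of $\C^4/G$. It has one compact divisor
$E \simeq \mathbb{P}^3$, so the hypothesis of \cite{BKR} fails. Index the
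characters by the degrees $k = 0, \dots, r-1$ of monomials, so that
$q(k) = k/r$.

For $r = 4$, formula \eqref{eqn-m-d} gives $m_E = (-1,3,-3,1)$. Then
$(E,E) = \frac14(3 - 6 + 3) = 0$, and we recover the McKay equivalence for
the canonical bundle of $\mathbb{P}^3$.

For $r = 2$ we get $m_E = (-4,4)$ and $(E,E) = 2$. This agrees with the
fact that $\C^4/\{\pm 1\}$ has no crepant resolution.
\end{exmpl}

\end{document}
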